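\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Zq}{\mathbb{Z}[q^{\pm 1}]}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title[Integrality and Congruent Skein Relations]{Short Proofs of Integrality for Colored HOMFLY-PT Invariants and of Congruent Skein Relations for Colored Jones Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Liu, Peng and Zhu proved that the reformulated colored HOMFLY-PT invariants of a link lie in $\mathbb{Z}[(q-q^{-1})^2,t^{\pm1}]$, and that the colored Jones polynomials of a knot satisfy $J_N\equiv J_k$ modulo $[N-k][N+k+2]$. Their proofs rest on the skein theory of power sums and on Habiro's cyclotomic expansion, respectively. We prove both theorems directly from the $R$-matrix. The first follows from a single trace computation, due to Ram. The second follows from a symmetry of each term of a finite state sum. As a consequence, we also obtain an elementary proof of Habiro's expansion for knots.
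\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Put $z=q-q^{-1}$ and $[d]=q^d-q^{-d}$. The framed HOMFLY-PT polynomial $\mathcal{H}$ of an oriented link is determined by the skein relation
\begin{align}\label{skein}
\mathcal{H}(\mathcal{L}_+)-\mathcal{H}(\mathcal{L}_-)=z\mathcal{H}(\mathcal{L}_0),
\end{align}
together with the rules that a positive kink contributes a factor $t$ and a split unknot a factor $(t-t^{-1})/z$. Decorating the components of a link by elements of the skein of the annulus gives the colored HOMFLY-PT invariants. One-row colors at $t=q^2$ give the colored Jones polynomials.

The paper \cite{CLPZ} of Chen, Liu, Peng and Zhu has two principal theorems, one for each of these families. We give a short proof of each, in full generality. The two proofs are independent.

\subsection{Integrality}
Let $\mathcal{L}$ be a framed link with $L$ components and let $\vec\mu=(\mu^1,\dots,\mu^L)$ be a tuple of partitions. The reformulated colored HOMFLY-PT invariant is
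\begin{align}\label{defZ}
\check{\mathcal{Z}}_{\vec\mu}(\mathcal{L};q,t)=\mathcal{H}\big(\mathcal{L}\star\otimes_{\alpha=1}^L[\mu^\alpha]P_{\mu^\alpha}\big),\qquad [\mu]=\prod_j[\mu_j],
\end{align}
where $P_\mu$ is the power sum decoration recalled in Section 2.

\begin{theorem}[{\cite[Theorem 1.1]{CLPZ}}]\label{thmA}
For all $\mathcal{L}$ and $\vec\mu$, we have $\check{\mathcal{Z}}_{\vec\mu}(\mathcal{L};q,t)\in\mathbb{Z}[z^2,t^{\pm1}]$.
\end{theorem}

The proof in \cite{CLPZ} quotes two results. One is Lukac's theorem that closed idempotents multiply as Schur functions \cite{L}. The other is Aiston's expression of $[m]P_{(m)}/z$ as a sum of $m$ closed braids \cite{Ai}, which Morton \cite{Mo2} rederived from his work on the Murphy operators \cite{Mo1}. The recent proof of the framed LMOV conjecture \cite{LPZ} starts from the same two results.

We need neither. It is enough to know that $[\mu]P_\mu$ is \emph{some} integral combination of closed braids, each weighted by one factor $z$ per component. This follows at once from the trace computation in Ram's proof of the Frobenius formula for Hecke algebras \cite{Ram}, which takes a few lines and is reproduced below. Its counterpart in the skein of the annulus is known as well \cite{Mo1,GW}. Thus the ingredients of this proof are classical, and the gain is the shorter route.

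\subsection{Colored Jones polynomials}

\subsubsection{Formulations}
Let $J_N(\mathcal{K};q)$ be the invariant of a zero-framed knot $\mathcal{K}$ colored by the $(N+1)$-dimensional irreducible representation of $U_q(sl_2)$, normalized to be $1$ on the unknot. All congruences below are in the ring $\Zq$.

\begin{theorem}[{\cite[Theorems 1.9 and 1.10]{CLPZ}}]\label{thmB}
Let $N\geq k\geq0$. Every knot $\mathcal{K}$ satisfies
\begin{align}\label{cong}
J_N(\mathcal{K};q)\equiv J_k(\mathcal{K};q)\mod [N-k][N+k+2].
\end{align}
Hence two knots $\mathcal{K}_\pm$ related by a crossing change satisfy the congruent skein relation
\begin{align}\label{congskein}
J_N(\mathcal{K}_+;q)-J_N(\mathcal{K}_-;q)\equiv J_k(\mathcal{K}_+;q)-J_k(\mathcal{K}_-;q)\mod [N-k][N+k+2].
\end{align}
\end{theorem}

\subsubsection{Background}
In \cite{CLPZ}, and in the related work of Berest and Samuelson \cite{BS}, the congruence is deduced from Habiro's cyclotomic expansion \cite{Hab}, which carries all of the difficulty. Habiro shows that the universal invariant of a knot lies in the center of a completed integral form of $U_q(sl_2)$, and he determines that center in \cite{Hab1}.

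Fang and Zhou \cite{FZ} recently extended the expansion to the symmetric colors of $SU(n)$. They take a one-sided expansion from the integrality theorem of Beliakova and Gorsky \cite{BG}. They prove its invariance under $x\mapsto x^{-1}$ with a completed Harish-Chandra map, descend to the variable $x+x^{-1}$, and finish by Newton interpolation and removal of denominators. For $sl_2$, Willetts \cite{Wi} built a two-variable invariant from a state sum in a completed ring, and Martel and Willetts \cite{MW} proved the corresponding reflection symmetry for it.

\subsubsection{Method}
Our proof shares with \cite{FZ} the plan of reflecting and then descending, but it uses only finite sums of Laurent polynomials. We cut the knot open and put an \emph{arbitrary} weight vector $v_{a,b}$, with $a+b=N$, on the open strand. Truncating the state sum modulo a large quantum factorial gives a function $S(a,b)$ defined for all integers $a,b$. The proof then comes down to
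\[
J_N\equiv S(N,0)\equiv S(-1,N+1)=S(-N-2,0).
\]
The middle step says that the choice of weight vector does not matter, a fact which a linear recurrence carries from $a\geq0$ to $a=-1$. The last step holds term by term. No universal invariant, integral form, center or completion is needed, and Habiro's expansion becomes a corollary.

The state sum is standard; see \cite{GL,LR}, the second of which also contains a parity count like the one below. Its truncation modulo quantum factorials is familiar from \cite{Hab,HL,Wi}. The termwise symmetry is an explicit form of the relation between the Verma modules of highest weights $N$ and $-N-2$, which also appears in \cite{MW}. What we have not found in the literature is the finite argument of Proposition \ref{approx}, which joins these facts.

\medskip

Section 2 fixes the definitions. Sections 3 and 4 prove Theorems \ref{thmA} and \ref{thmB}, and the appendix works out an example of each proof.

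\section{Colored HOMFLY-PT invariants and colored Jones polynomials}

Apart from definitions, we take from the literature only the two standard facts \eqref{SW} and \eqref{RT}. Both are statements over a field and involve no integrality.

\subsection{Notations}
We write $l(\mu)$ for the number of parts of a partition $\mu$. The power sums and the Schur functions are related by $p_\mu=\sum_\lambda\chi_\lambda(\mu)s_\lambda$, where $\chi_\lambda$ is the irreducible character of the symmetric group.

Let $[n]!=[1][2]\cdots[n]$. Since Gaussian binomial coefficients are Laurent polynomials,
\begin{align}\label{binom}
[n]!\ \text{ divides }\ [d+1][d+2]\cdots[d+n]\ \text{ for every } d\in\mathbb{Z}.
\end{align}
In the unique factorization domain $\Zq$, the prime $2$ divides no $[d]$ with $d\neq0$.

\subsection{Colored HOMFLY-PT invariants}
The Hecke algebra $H_n$ is the group algebra over $\mathbb{Q}(q)$ of the braid group on $n$ strands, modulo $\sigma_i-\sigma_i^{-1}=z$. It is a product of matrix algebras indexed by $\lambda\vdash n$. Let $e_\lambda$ be a minimal idempotent in the factor $\lambda$. Closing braids gives a linear map $T\mapsto\widehat{T}$ from $H_n$ to the skein of the annulus, and this map vanishes on commutators. One defines
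\[
Q_\lambda=\widehat{e_\lambda},\qquad P_\mu=\sum_\lambda\chi_\lambda(\mu)Q_\lambda.
\]
The symbol $\star$ in \eqref{defZ} denotes the satellite operation, extended multilinearly.

Let $V$ have basis $v_1,\dots,v_r$ with $r\geq n$. The generators of $H_n$ act on adjacent factors of $V^{\otimes n}$ by
\begin{align}\label{jimbo}
\sigma(v_i\otimes v_j)=
\begin{cases}
q\,v_i\otimes v_i,& i=j,\\
v_j\otimes v_i+z\,v_i\otimes v_j,& i<j,\\
v_j\otimes v_i,& i>j.
\end{cases}
\end{align}
This action commutes with $X^{\otimes n}$, where $X=\operatorname{diag}(x_1,\dots,x_r)$. So $\ch(T)=\tr(TX^{\otimes n})$ also vanishes on commutators. By Schur--Weyl duality \cite{Ji}, $e_\lambda V^{\otimes n}$ is the irreducible $U_q(gl_r)$-module of highest weight $\lambda$, and therefore
\begin{align}\label{SW}
\ch(e_\lambda)=s_\lambda(x_1,\dots,x_r).
\end{align}

\subsection{Colored Jones polynomials}
The $(N+1)$-dimensional module $V_N$ of $U_q(sl_2)$ has a basis $v_{a,b}$, where $a,b\geq0$ and $a+b=N$. The vector $v_{a,b}$ has weight $a-b$, and
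\[
Kv_{a,b}=q^{a-b}v_{a,b},\qquad Ev_{a,b}=[b]\,v_{a+1,b-1},\qquad Fv_{a,b}=[a]\,v_{a-1,b+1}.
\]
Here $E$ and $F$ are $z$ times the usual generators. Let $D$ multiply a tensor product of vectors of weights $h,h'$ by $q^{hh'/2}$, and let $\tau$ exchange the two factors. Positive and negative crossings act on $V_N\otimes V_N$ by $\tau R$ and $R^{-1}\tau$, where
\begin{align}\label{Rmatrix}
R=D\sum_{n\geq0}q^{\binom n2}\frac{E^n\otimes F^n}{[n]!},\qquad
R^{-1}=\sum_{n\geq0}(-1)^nq^{-\binom n2}\frac{E^n\otimes F^n}{[n]!}\,D^{-1}.
\end{align}

Write the knot $\mathcal{K}$ as the closure of a braid $\beta$ on $m$ strands. After stabilizing, we may assume that $\beta$ has writhe zero. Its permutation is then an even $m$-cycle, so $m$ is odd. Closing all strands but the first gives a long knot, which acts on the irreducible module $V_N$ by a scalar. This scalar is the normalized colored Jones polynomial \cite{RT,Oh}:
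\begin{align}\label{RT}
\tr_{2,\dots,m}\big((1\otimes K^{\otimes(m-1)})\,\beta\big)=J_N(\mathcal{K};q)\,\mathrm{id}_{V_N}.
\end{align}

\section{Integrality property}

The first lemma is classical \cite{LM}.

\begin{lemma}\label{classical}
If a framed link $\mathcal{L}$ has $L$ components, then $z^L\mathcal{H}(\mathcal{L})\in\mathbb{Z}[z^2,t^{\pm1}]$.
\end{lemma}

\begin{proof}
Smoothing a crossing changes $L$ by $\pm1$. So by \eqref{skein}, switching a crossing changes $z^L\mathcal{H}$ by $\pm1$ or $\pm z^2$ times the same quantity for a diagram with fewer crossings. By induction we may assume that the diagram is descending. The value is then $(t-t^{-1})^L$ times a power of $t$.
\end{proof}

Let $\gamma_m=\sigma_{m-1}\cdots\sigma_1\in H_m$. For a partition $\nu$, let $\gamma_\nu$ consist of $\gamma_{\nu_1},\gamma_{\nu_2},\dots$ placed side by side. Its closure $A_\nu$ has $l(\nu)$ components.

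\begin{proposition}\label{powersum}
For each $\mu\vdash n$ there are integers $c_{\mu\nu}$ such that
\begin{align}\label{PA}
[\mu]P_\mu=\sum_{\nu\vdash n}c_{\mu\nu}\,z^{l(\nu)}A_\nu.
\end{align}
\end{proposition}

\begin{proof}
Following \cite{Ram}, we compute the diagonal entry of $\gamma_m$ at $v_{i_1}\otimes\cdots\otimes v_{i_m}$. Only $\sigma_1$ touches the first factor, so only its diagonal entry contributes. The same then holds for $\sigma_2$, and so on. By \eqref{jimbo}, the factor from $\sigma_k$ is $q$, $z$ or $0$ according as $i_k=i_{k+1}$, $i_k<i_{k+1}$ or $i_k>i_{k+1}$. Summing over weakly increasing sequences gives
\[
\Gamma(u):=1+\sum_{m\geq1}z\ch(\gamma_m)u^m=\prod_i\Big(1+\frac{zx_iu}{1-qx_iu}\Big)=\prod_i\frac{1-q^{-1}x_iu}{1-qx_iu}.
\]
Hence $u\Gamma'(u)/\Gamma(u)=\sum_{m\geq 1}[m]p_mu^m$. As $\Gamma(0)=1$, each $[m]p_m$ is a polynomial over $\mathbb{Z}$ in the coefficients of $\Gamma$. Multiplying over the parts of $\mu$, we find integers $c_{\mu\nu}$ with
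\begin{align}\label{pgamma}
[\mu]p_\mu=\sum_{\nu\vdash n}c_{\mu\nu}\,z^{l(\nu)}\ch(\gamma_\nu).
\end{align}

The linear map $s_\lambda\mapsto Q_\lambda$ sends $p_\mu$ to $P_\mu$. It also sends $\ch(T)$ to $\widehat T$ for every $T\in H_n$. Indeed, this holds for commutators and, by \eqref{SW}, for the $e_\lambda$, and these elements span $H_n$. Applying the map to \eqref{pgamma} gives \eqref{PA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{PA}, $\check{\mathcal{Z}}_{\vec\mu}(\mathcal{L};q,t)$ is an integral combination of terms $z^{l}\mathcal{H}(\mathcal{L}\star\otimes_\alpha A_{\nu^\alpha})$. Here $l=\sum_\alpha l(\nu^\alpha)$ is the number of components of the satellite link, so Lemma \ref{classical} applies to each term.
\end{proof}

\section{Congruent skein relations for colored Jones polynomials}

Fix $\mathcal{K}$ and $\beta$ as in Section 2.3, and write $J_N=J_N(\mathcal{K};q)$.

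\subsection{The state sum}
We expand the diagonal entry of \eqref{RT} at $v_{a,b}$. Say that an edge of the diagram has \emph{label} $s$ if it carries the vector $v_{a+s,b-s}$. The operator $E$ moves the label from $s-1$ to $s$ with a factor $[b+1-s]$. The operator $F$ moves it from $s$ to $s-1$ with a factor $[a+s]$.

A \emph{state} $\bn=(n_c)$ is a choice of the index $n_c\geq0$ in \eqref{Rmatrix} at each crossing $c$. Given a state, travel along the long knot, starting with the label $0$. We pass each crossing $c$ twice. On one passage the label rises, say from $i_c$ to $i_c+n_c$. On the other it falls, say from $j_c+n_c$ to $j_c$. Since $\mathcal{K}$ is a knot, we visit every edge. Thus \emph{the labels form a closed walk on $\mathbb{Z}$ which depends only on $\bn$, and not on $a$ or $b$}. A crossing of sign $\epsilon_c$ changes the pair of adjacent labels as follows:
\begin{align}\label{labels}
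\begin{aligned}
(i_c,\ j_c+n_c)&\longmapsto(j_c,\ i_c+n_c)&&\text{if }\epsilon_c=1,\\
(j_c+n_c,\ i_c)&\longmapsto(i_c+n_c,\ j_c)&&\text{if }\epsilon_c=-1.
\end{aligned}
\end{align}

Put $h=a-b$, so that the label $s$ has weight $h+2s$. Up to integral powers of $q$ depending only on $\bn$, the operator $D^{\epsilon_c}$ contributes $q^{\epsilon_c(h^2/2+h(i_c+j_c+n_c))}$ and each $K$ contributes $q^h$. The terms in $h^2$ cancel because $\sum_c\epsilon_c=0$. So the state $\bn$ contributes
\begin{align}\label{W}
W_{\bn}(a,b)=\pm q^{\kappa+\rho(a-b)}\prod_c\Bigg(\frac{1}{[n_c]!}\prod_{s=i_c+1}^{i_c+n_c}[b+1-s]\prod_{s=j_c+1}^{j_c+n_c}[a+s]\Bigg),
\end{align}
where the sign and the integer $\kappa$ depend only on $\bn$, and
\begin{align}\label{rho}
\rho=m-1+\sum_c\epsilon_c(i_c+j_c+n_c).
\end{align}

We take \eqref{W} as the definition of $W_{\bn}(a,b)$ for every state and \emph{all} integers $a,b$. If $a,b\geq0$ and the walk leaves the permitted range $-a\leq s\leq b$, then \eqref{W} contains a factor $[0]$. Hence
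\begin{align}\label{statesum}
J_{a+b}=\sum_{\bn}W_{\bn}(a,b)\qquad\text{for } a,b\geq0,
\end{align}
and only finitely many terms are nonzero.

\begin{lemma}\label{terms}
For every state $\bn$ and all $a,b\in\mathbb{Z}$, the following hold.
\begin{enumerate}
\item[(i)] $W_{\bn}(a,b)$ lies in $\Zq$ and is divisible by $\prod_c[n_c]!$.
\item[(ii)] For fixed $b$, $W_{\bn}(a,b)$ is a Laurent polynomial in $q^{2a}$ with coefficients in $\Zq$.
\item[(iii)] $W_{\bn}(a,b)=W_{\bn}(-1-b,-1-a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{binom}, each of the two inner products in \eqref{W} is divisible by $[n_c]!$.

(ii) Cancel $[n_c]!$ against the product involving $b$. What depends on $a$ is $q^{\rho a}$ times $\sum_c n_c$ factors of the form $[a+s]$, so it suffices to show that $\rho+\sum_c n_c$ is even. Let $s_1,\dots,s_m$ be the labels at a horizontal level of the braid. By \eqref{labels}, the sum $\sum_p p\,s_p$ changes by $\epsilon_c(i_c-j_c)$ at the crossing $c$. It has the same value at the two ends of the braid, so $\sum_c(i_c+j_c)$ is even. As $m$ is odd, the claim follows from \eqref{rho}.

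(iii) A closed walk moves from $s-1$ to $s$ as often as it moves from $s$ to $s-1$. So the factors in the numerator of \eqref{W} come in pairs $[b+1-s][a+s]$. The substitution $(a,b)\mapsto(-1-b,-1-a)$ preserves each such product, and it preserves $a-b$.
\end{proof}

\subsection{Congruent skein relations}
Put $y_N=q^{2N+2}+q^{-2N-2}$, so that
\[
y_N-y_k=[N-k][N+k+2].
\]

\begin{proposition}\label{approx}
For every $M\geq1$ there is a polynomial $G\in\Zq[y]$ such that
\[
2J_N\equiv G(y_N)\mod [M]!\qquad\text{for all }N\geq0.
\]
\end{proposition}

\begin{proof}
We work modulo $[M]!$. Let $S(a,b)$ be the sum of $W_{\bn}(a,b)$ over the finitely many states with all $n_c<M$. By \eqref{statesum} and Lemma \ref{terms}(i),
\begin{align}\label{trunc}
S(a,b)\equiv J_{a+b}\qquad\text{for }a,b\geq0.
\end{align}

Fix $N\geq0$ and let $d(a)=S(a,N+1)-S(a+N+1,0)$. By \eqref{trunc}, $d(a)\equiv0$ for $a\geq0$. By Lemma \ref{terms}(ii), $d(a)$ is a finite sum $\sum_jd_jq^{2ja}$. It is therefore annihilated by the operator $\prod_j(1-q^{-2j}T)$, where $(Td)(a)=d(a+1)$. This expresses $d(-1)$ as a $\Zq$-linear combination of $d(0),d(1),\dots$, so $d(-1)\equiv0$ as well. With Lemma \ref{terms}(iii) we obtain
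\begin{align}\label{reflection}
J_N\equiv S(N,0)\equiv S(-1,N+1)=S(-N-2,0).
\end{align}

By Lemma \ref{terms}(ii), $S(a,0)=g(q^{2a+2})$ for some $g\in\Zq[x^{\pm1}]$. So \eqref{reflection} says that $J_N\equiv g(q^{2N+2})\equiv g(q^{-2N-2})$. Now define $G$ by $G(x+x^{-1})=g(x)+g(x^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume $N>k$. Take $M=N+k+2$. Then $y_N-y_k=[N-k][N+k+2]$ divides both $[M]!$ and $G(y_N)-G(y_k)$, so it divides $2(J_N-J_k)$. Since it is coprime to $2$, it divides $J_N-J_k$. This is \eqref{cong}. Subtracting \eqref{cong} for $\mathcal{K}_-$ from \eqref{cong} for $\mathcal{K}_+$ gives \eqref{congskein}.
\end{proof}

\subsection{Consequence}
Proposition \ref{approx} also yields the theorem on which the earlier proofs were based.

\begin{corollary}[Habiro \cite{Hab}]
For every knot there are $B_0,B_1,\ldots\in\Zq$ such that
\[
J_N=\sum_{k=0}^NB_k\prod_{j=0}^{k-1}[N-j][N+j+2]\qquad\text{for all }N\geq0.
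\]
\end{corollary}

\begin{proof}
By Newton interpolation at the nodes $y_0,y_1,\dots$, the formula holds over $\mathbb{Q}(q)$ with the divided differences
\[
B_k=\sum_{i=0}^k\frac{J_i}{\prod_{0\leq j\leq k,\ j\neq i}(y_i-y_j)}.
\]
Fix $k$ and choose $M$ so that all these denominators divide $[M]!$. This is possible because $[d]$ divides $[2d],[3d],\dots$. By Proposition \ref{approx}, $2B_k$ differs from the corresponding divided difference of $G$ by an element of $\Zq$. The divided differences of $y^n$ are complete symmetric polynomials in the nodes, so those of $G$ lie in $\Zq$. Thus both $2B_k$ and $[M]!\,B_k$ lie in $\Zq$. Since $2$ and $[M]!$ are coprime, so does $B_k$.
\end{proof}

\section{Appendix: examples}

\begin{example}
For $\mu=(2)$, formula \eqref{PA} reads $[2]P_{(2)}=2zA_{(2)}-z^2A_{(1,1)}$. On the zero-framed unknot it gives $\check{\mathcal{Z}}_{(2)}=2t(t-t^{-1})-(t-t^{-1})^2=t^2-t^{-2}$.
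\end{example}

\begin{example}
For the figure-eight knot, let the crossings act in the order $\sigma_1,\sigma_2^{-1},\sigma_1,\sigma_2^{-1}$. The walk has the steps $n_1,-n_2,n_4,-n_1,n_3,-n_4,n_2,-n_3$. For $b=0$, only states with $n_1=n_3=0$ and $n_4\leq n_2$ contribute. Taking $M=2$, we find
\[
S(a,0)=q^{2a}-q^{3a-6}[a]+q^{4a-2}[a]^2.
\]
Thus $S(0,0)=1=J_0$ and $S(1,0)=q^4-q^2+1-q^{-2}+q^{-4}=J_1$. At the reflection of $N=0$ we get $S(-2,0)=1-q^{-5}[2][3]$. This is congruent to $J_0$ modulo $[2]!$, in agreement with \eqref{reflection}.
\end{example}

\end{document}
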